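\documentclass[a4paper, oneside, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand{\d}{\mathrm d}
\newcommand{\T}{\mathrm T}
\renewcommand{\S}{\mathrm S}
\newcommand{\J}{\mathrm J}
\newcommand{\C}{\mathrm C}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title{Liouville manifolds with contactomorphic contactizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $h$-cobordant closed manifolds of dimension $\geq 5$ have contactomorphic
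$1$-jet spaces. Hence, in every even dimension $\geq 10$, infinitely many pairwise
non-symplectomorphic Weinstein manifolds share the same contactization. In the other direction,
Liouville manifolds with contactomorphic contactizations become symplectomorphic after
multiplication by $\T^*S^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The contactization of a Liouville manifold $(X,\lambda)$ is the manifold $\C X = X \times \R$
with the contact structure $\ker(\d z + \lambda)$. The basic example is the $1$-jet space
$\J^1 L = \C\T^*L$ of a closed manifold $L$, the local model near any Legendrian copy of $L$.
The form $\d z + \lambda$ recovers $X$ as its space of Reeb orbits, but a contact structure has
no preferred Reeb flow. So there is a cancellation problem: \emph{if $\C X$ and $\C Y$ are
contactomorphic, are $X$ and $Y$ symplectomorphic?} For cotangent bundles it leads to the contact
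counterpart of a well-known question of V.~Arnold and Y.~Eliashberg: \emph{does $\J^1 L$ determine
$L$?} The symplectic manifold $\T^*L$ remembers a great deal about $L$. It detects some exotic
spheres (\cite{Abo12, AACK25}), and M.~Abouzaid and T.~Kragh showed that it determines the simple
homotopy type of $L$ (\cite{AK18}). To our knowledge, neither of the two contact questions had
been answered. The following theorem implies that both answers are negative.

\begin{thm}\label{main}
Let $L$ and $L'$ be closed connected manifolds. If $L \times \R$ is diffeomorphic to
$L' \times \R$, then $\J^1 L$ is contactomorphic to $\J^1 L'$.
\end{thm}

For instance, J.~Milnor showed in \cite{Mil61} that $L = L(7,1) \times S^4$ and
$L' = L(7,2) \times S^4$ are $h$-cobordant, so that the theorem applies, and that their
Reidemeister torsions differ. They are thus not simple homotopy equivalent, and $\T^*L$ is not
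symplectomorphic to $\T^*L'$. Varying the $h$-cobordism gives infinite families.

\begin{cor}\label{infinite}
For every $n \geq 5$, there are infinitely many closed $n$-manifolds whose cotangent bundles are
pairwise non-symplectomorphic and whose $1$-jet spaces are all contactomorphic.
\end{cor}

Our second theorem limits the failure of cancellation for arbitrary Liouville manifolds (see
section 3 for conventions). We write $\theta$ for the coordinate on $S^1 = \R/\Z$.

\begin{thm}\label{converse}
Let $X$ and $Y$ be Liouville manifolds of finite type. If $\C X$ and $\C Y$ are contactomorphic,
then there is an exact symplectomorphism $X \times \T^*S^1 \to Y \times \T^*S^1$ preserving the
cohomology class of $\d\theta$.
\end{thm}

It follows that $\J^1 L$ does detect some exotic spheres (corollary \ref{spheres}). It also follows
that the hypothesis of theorem \ref{main} is necessary, provided the diffeomorphism form of the nearby
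Lagrangian conjecture holds for $L' \times S^1$ (corollary \ref{conditional}). We do not prove this
necessity unconditionally.

The strategy for theorem \ref{main} comes from S.~Courte's paper \cite{Cou14}, which treats
symplectizations instead of contactizations. There, an $h$-cobordism is turned into an invertible
Weinstein cobordism, and the Mazur trick converts invertibility into an isomorphism of open
manifolds. The closest earlier result is the relative version \cite{Cou16}, which produces
non-diffeomorphic Legendrian submanifolds whose Lagrangian cylinders are Hamiltonian isotopic. In
both papers the isomorphism obtained is symplectic. To obtain a contactomorphism, we work with
invertible contact embeddings between $1$-jet spaces. We then use the trick in the back-and-forth
form of B.~Mazur's stable equivalence theorem (\cite{Maz61}; see \cite{CKS09, EOY21} for contact
and symplectic arguments of this kind). The new point is the proof of invertibility, which needs
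no $h$-principle. The complement of the zero section in $\J^1 L$ depends only on $L \times \R$, and
a generic Legendrian isotopy crosses the zero section finitely many times. These crossings can be
carried from $L$ to $L'$ along a single tube. The proof of theorem \ref{converse} rests on Y.~Huang's
mapping tori of contact contractions (\cite{Hua20}).

Section 2 constructs the manifolds of corollary \ref{infinite}. Section 3 sets up the Mazur trick
for $1$-jet spaces and describes the complement of the zero section. The two theorems are proved in
section 4, and section 5 lists some questions.

\section{$h$-cobordisms and simple homotopy types}

All closed manifolds in this paper are smooth, connected and of positive dimension. They need not
be orientable. We use the following classical facts (see \cite[\S\S 10--11]{Mil66} and \cite{Sta65}).

\begin{thm}\label{hcob}
Let $L$ be a closed manifold of dimension $n \geq 5$ with orientation character $w$.
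\begin{enumerate}
\item Each element of $\Wh(\pi_1 L)$ is the torsion $\tau(W,L)$ of some $h$-cobordism $(W;L,L')$.
\item For any $h$-cobordism $(W;L,L')$, we have $\tau(W,L') = (-1)^n\, \overline{\tau(W,L)}$, where the
bar is induced by $\gamma \mapsto w(\gamma)\gamma^{-1}$ on $\Z[\pi_1 L]$.
\item For any $h$-cobordism $(W;L,L')$, the manifolds $L \times \R$ and $L' \times \R$ are diffeomorphic.
\end{enumerate}
\end{thm}

Let $K$ be a finite complex and $\chi : \pi_1 K \to \mathrm U(1)$ a character for which the twisted
cellular complex is acyclic. The modulus $\Delta_\chi(K) > 0$ of the Reidemeister torsion is then
well defined, and a homotopy equivalence with Whitehead torsion $\tau$ multiplies it by
$|\det \chi(\tau)|$. Hence the finite set
\[\mathcal R(K) = \{\Delta_\chi(K) \mid \chi^5 = 1, \ \chi \text{ acyclic}\}\]
is an invariant of simple homotopy type. The next proposition is a variant of Milnor's examples in
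\cite[\S 12]{Mil66}. The factor $\R P^2$ lets us treat both parities of $n$ at once.

\begin{prop}\label{examples}
For $n \geq 5$, the manifolds $h$-cobordant to $L_0 = L(5,1) \times \R P^2 \times T^{n-5}$ fall into
infinitely many simple homotopy types.
\end{prop}

\begin{proof}
Let $g$ and $\sigma$ generate the factors $\Z/5$ and $\Z/2$ of $\pi_1 L_0$, so that $w(g) = 1$ and
$w(\sigma) = -1$. Set $x = g + g^{-1}$ and $y = g^2 + g^{-2}$. From $x^2 = y+2$, $y^2 = x+2$ and
$xy = x+y$ we get
\[(x-1)(y-1) = 1, \qquad (x-1)^3 = 1 + 2(3x-y-4), \qquad (y-1)^3 = 1 + 2(3y-x-4).\]
Therefore
\[v = 1 + (1+\sigma)(3x-y-4)\]
is a unit with inverse $1 + (1+\sigma)(3y-x-4)$, as one checks by setting $\sigma = \pm 1$.
Let $(W_k; L_0, L_k)$ be an $h$-cobordism with torsion $v^k$.

Let $\chi$ send $g$ to $e^{2i\pi/5}$ and be trivial on the other factors. It is acyclic on $L(5,1)$,
hence on $L_0$. We have $\chi(v) = (2\cos\frac{2\pi}{5} - 1)^3$, whose modulus is not $1$, and
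$\chi(\bar v) = 1$ because $\bar v = 1 + (1-\sigma)(3x-y-4)$. By duality,
\[\Delta_\chi(L_k) = \Delta_\chi(W_k) = |\chi(v)|^k \Delta_\chi(L_0).\]
These numbers are pairwise distinct, so a given finite set $\mathcal R(K)$ contains only finitely many
of them. Thus each simple homotopy type contains only finitely many of the $L_k$.
\end{proof}

\section{Contactizations and $1$-jet spaces}

Contact structures are cooriented and contact maps preserve coorientations. Between $1$-jet spaces
this is no restriction, since $(q,p,z) \mapsto (q,-p,-z)$ reverses the coorientation. A \emph{Liouville
manifold of finite type} $(X,\lambda)$ is the completion of a connected Liouville domain $X_0$. We
denote its Liouville flow by $Z^s$. A diffeomorphism between such manifolds is an \emph{exact
symplectomorphism} if it preserves the Liouville forms up to an exact form. We quote three results.

\begin{thm}[{\cite[Proposition 11.8]{CE12}}]\label{moser}
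Let $(W,\lambda_u)$, $u \in [0,1]$, be a smooth path of Liouville domains. Then there is an exact
symplectomorphism between the completions of $(W,\lambda_0)$ and $(W,\lambda_1)$ in the homotopy class
of the identity of $W$.
\end{thm}

\begin{thm}[Abouzaid, Kragh \cite{AK18}]\label{simple}
If $N$ is a closed manifold and $\Lambda \subset \T^*N$ is a closed exact Lagrangian submanifold, then
the projection $\Lambda \to N$ is a simple homotopy equivalence.
\end{thm}

\begin{thm}[Abouzaid, \'Alvarez-Gavela, Courte, Kragh \cite{AACK25}]\label{normal}
In the same situation, the normal invariant of $\Lambda \to N$ is a $2$-torsion element of $[N, G/O]$.
\end{thm}

The last one is needed only for corollary \ref{spheres}.

On $\C X$, with the form $\alpha = \d z + \lambda$, the \emph{dilations}
\[\delta_s(x,z) = (Z^{-s}(x), e^{-s}z)\]
satisfy $\delta_s^*\alpha = e^{-s}\alpha$. The compact set $A = X_0 \times [-1,1]$ is \emph{absorbing}:
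$\delta_s(A) \subset A$ for $s \geq 0$, and $\delta_s$ maps any given compact set into $A$ for all large $s$.

Now let $L$ be a closed Riemannian manifold. We identify $L$ with the zero section of $\J^1 L$ and
write $\pi : \J^1 L \to L$ for the projection. Set
\[\rho(q,p,z) = \sqrt{|p|^2 + z^2}, \qquad B_r = \{\rho \leq r\},\]
so that $\delta_s(B_r) = B_{e^{-s}r}$. An open embedding $h$ of base manifolds lifts to a contact
embedding $\J^1 h$ of $1$-jet spaces. Objects attached to a second manifold $L'$ carry a prime.

Let $M$ be a contact manifold of the same dimension as $\J^1 L$. We call two contact embeddings
$e_0 : B_{r_0} \to M$ and $e_1 : B_{r_1} \to M$ \emph{equivalent}, and write $e_0 \sim e_1$, if their
restrictions to some $B_r$, $r > 0$, are isotopic through contact embeddings. Let $\mathcal E(L,M)$
be the set of equivalence classes. The class of the inclusion in $\mathcal E(L,\J^1 L)$ is denoted by $1$.

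\begin{lem}\label{classes}
\begin{enumerate}
\item For every $r > 0$, each class has a representative defined on $B_r$.
\item If $e_0, e_1 : B_r \to M$ are equivalent, they are isotopic on $B_r$, and $e_1 = \psi \circ e_0$
for the time-one map $\psi$ of a compactly supported contact isotopy of $M$.
\item For $e : B_r \to B'_R \subset \J^1 L'$ and $e' : B'_R \to M$, the class of $e' \circ e$ depends only
on the classes of $e$ and $e'$. This defines a composition
$\mathcal E(L',M) \times \mathcal E(L,\J^1 L') \to \mathcal E(L,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Any $e : B_r \to M$ is isotopic to $e \circ \delta_s$ for $s \geq 0$. The latter is defined on $B_{e^s r}$,
and its restriction to $B_r$ involves only the restriction of $e$ to $B_{e^{-s}r}$. This gives (1) and the
first half of (2). For the second half, extend the contact Hamiltonian of the isotopy to a compactly
supported function on $[0,1] \times M$.

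For (3), take two pairs $(e_0,e'_0)$ and $(e_1,e'_1)$ with $e_0 \sim e_1$ and $e'_0 \sim e'_1$. An isotopy
from $e_0$ to $e_1$ takes place in some $B'_R$. For large $s$, the embeddings $e'_0 \delta'_s$ and
$e'_1 \delta'_s$ are defined on $B'_R$, and they are isotopic there by (2). Hence
\[e'_0 e_0 \sim e'_0 \delta'_s e_0 \sim e'_0 \delta'_s e_1 \sim e'_1 \delta'_s e_1 \sim e'_1 e_1. \qedhere\]
\end{proof}

Here is the form of the Mazur trick that we need.

\begin{prop}\label{mazur}
Suppose that $\mathbf f \in \mathcal E(L,\J^1 L')$ and $\mathbf g \in \mathcal E(L',\J^1 L)$ satisfy
$\mathbf g \mathbf f = 1$ and $\mathbf f \mathbf g = 1$. Then $\J^1 L$ and $\J^1 L'$ are contactomorphic.
\end{prop}

\begin{proof}
We construct increasing sequences $r_k, R_k \to \infty$ and contact embeddings
\[B_{r_1} \xrightarrow{f_1} B'_{R_1} \xrightarrow{g_1} B_{r_2} \xrightarrow{f_2} B'_{R_2}
\xrightarrow{g_2} \cdots\]
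with $f_k \in \mathbf f$ and $g_k \in \mathbf g$, such that $g_k f_k$ and $f_{k+1} g_k$ are the inclusions.

Start with any representative $f_1$. Given $f_k$, choose $R_k$ so large that $B'_{R_k}$ contains its
image, and choose $g : B'_{R_k} \to \J^1 L$ in the class $\mathbf g$. Then $g f_k$ is equivalent to the
inclusion. By lemma \ref{classes}, $\psi g f_k$ equals the inclusion for some $\psi$ contact isotopic
to the identity, and we set $g_k = \psi g$. We obtain $r_{k+1}$ and $f_{k+1}$ from $g_k$ in the same way,
using $\mathbf f \mathbf g = 1$.

On $B_{r_k}$ we have $f_{k+1} = f_{k+1} g_k f_k = f_k$. So the $f_k$ define a contact embedding
$\J^1 L \to \J^1 L'$. It is onto, because the image of $f_{k+1}$ contains $B'_{R_k}$.
\end{proof}

To produce such classes, we identify the complement of the zero section with a cosphere bundle, by a
formula akin to the classical hodograph transformation. Recall that the cosphere bundle $\S^*N$ is a
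contact manifold which does not depend on a metric, and that an open embedding $\Phi$ of base manifolds
lifts to a contact embedding $\S^*\Phi$. With the product metric we write
\[\S^*(L \times \R) = \{(q,p,t,\tau) \mid |p|^2 + \tau^2 = 1\}, \qquad \beta = p\,\d q + \tau\,\d t.\]
The Reeb flow $R^s$ of $\beta$ is the geodesic flow. It preserves $\tau$, adds $s\tau$ to $t$, and moves
$q$ along a geodesic of $L$ at speed $|p|$. Define
\[G(y) = R^{-\tau(y)}(y), \qquad P(q,p,t,\tau) = (q, e^t p, e^t \tau), \qquad \Theta = P \circ G.\]

\begin{lem}\label{complement}
The map $\Theta$ is a contactomorphism $\S^*(L \times \R) \to \J^1 L \setminus L$. For $y = (q,p,t,\tau)$:
\begin{enumerate}
\item $\log \rho(\Theta(y)) \leq t \leq \log \rho(\Theta(y)) + 1$;
\item $\pi(\Theta(y))$ is joined to $q$ by a geodesic segment of length $\leq 1/2$;
\item if $\iota$ is an isometry from a neighbourhood of this segment to an open subset of $L'$, then
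$\Theta' \circ \S^*(\iota \times \id)(y) = \J^1\iota \circ \Theta(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tau$ is invariant under the flow, $G$ is a diffeomorphism with $\tau \circ G = \tau$, and
$G^*\beta = \beta - \d\tau$. Thus $G^*(\beta + \d\tau) = \beta$. The map $P$ is a diffeomorphism onto
$\J^1 L \setminus L$, and $P^*(\d z + p\,\d q) = e^t(\beta + \d\tau)$. So $\Theta$ is a contactomorphism.
We have $\rho(\Theta(y)) = e^{t - \tau^2}$, which gives (1). The segment in (2) has length
$|\tau||p| \leq 1/2$, and (3) holds because isometries commute with geodesic flows.
\end{proof}

\section{Main results}

\subsection{Contactomorphic $1$-jet spaces}

Let $L$ and $L'$ have dimension $n$, and let $\Phi : L \times \R \to L' \times \R$ be a diffeomorphism.
After composing with $t \mapsto -t$ if necessary, we may assume that $\Phi$ sends the end $t \to -\infty$
to the end $t \to -\infty$. Choose metrics on $L$ and $L'$ such that each contains a Euclidean ball of
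radius $3$. For $r < 3$, let $D_r \subset L$ and $D'_r \subset L'$ be the concentric open balls of radius $r$.
Lemma \ref{complement} gives a contactomorphism
\[F = \Theta' \circ \S^*\Phi \circ \Theta^{-1} : \J^1 L \setminus L \to \J^1 L' \setminus L'.\]
In general it does not extend across $L$. However, it can be modified near $L$ so as to extend across
a disc.

\begin{lem}\label{extension}
For every $\epsilon > 0$, there is a contact embedding $F_\epsilon$ of the open set
\[O_\epsilon = \{\rho > \epsilon\} \cup \pi^{-1}(D_1)\]
into $\J^1 L'$ which agrees with $F$ on $\{\rho > \epsilon\}$.
\end{lem}

\begin{proof}
Set $a = \log \epsilon$ and choose $b < a$ with $L' \times (-\infty,b] \subset \Phi(L \times (-\infty,a))$.
The region $H$ between $L' \times \{b\}$ and $\Phi(L \times \{a\})$ is a compact connected cobordism. We
first find an embedding
\[j : \overline D_2 \times [b,a] \to H\]
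equal to $\Phi$ near $t = a$ and to $\iota \times \id$ near $t = b$, where
$\iota : \overline D_2 \to \overline D{}'_2$ is an isometry, and meeting $\partial H$ only at $t = a, b$.

Join the centres of the two end discs by an embedded arc in $H$ which is vertical in the two product
collars. The normal framings given at its ends extend along the arc, after composing $\iota$ with a
reflection if needed. For small $\nu, \eta > 0$, the two collars and a thin tube around the arc then
give an embedding of
\[\big(\overline D_2 \times ([b,b+\nu] \cup [a-\nu,a])\big) \cup \big(\overline D_\eta \times [b,a]\big).\]
Squeezing $\overline D_2 \times [b,a]$ radially into this set, without moving it near its ends, yields $j$.

Let $\Omega = (L \times (a,\infty)) \cup (D_2 \times \R)$. Define $\Psi : \Omega \to L' \times \R$ to be
$\Phi$ for $t > a$, to be $j$ for $b \leq t \leq a$, and to be $\iota \times \id$ for $t < b$. These three
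pieces fit smoothly. Their images lie above $H$, in $H$ and below $H$ respectively, so $\Psi$ is an open
embedding.

By lemma \ref{complement} (1) and (2), $\Theta^{-1}$ maps $\{\rho > \epsilon\}$ into
$\S^*(L \times (a,\infty))$, and maps $\pi^{-1}(D_1) \setminus L$ into $\S^*(D_2 \times \R)$. Hence
\[F_\epsilon = \Theta' \circ \S^*\Psi \circ \Theta^{-1} : O_\epsilon \setminus L \to \J^1 L' \setminus L'\]
is a well-defined contact embedding, equal to $F$ on $\{\rho > \epsilon\}$. On
$\pi^{-1}(D_1) \cap \{0 < \rho < e^{b-1}\}$ we have $t \circ \Theta^{-1} < b$, and the geodesic segments
involved lie in $D_2$. So $F_\epsilon = \J^1\iota$ there, by lemma \ref{complement} (3). We extend
$F_\epsilon$ over $O_\epsilon \cap L = D_1$ by $\J^1\iota$. The extension is a local contactomorphism. It is
injective, because it sends $D_1$ injectively into $L'$ and all other points outside $L'$.
\end{proof}

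The next lemma shows that one disc is enough for the purpose of isotopies. Let $\Lambda$ be any closed
$n$-manifold, and write $B^\Lambda_r$ for the domains $B_r$ in $\J^1\Lambda$.

\begin{lem}\label{position}
Let $e_0, e_1 : B^\Lambda_r \to \J^1 L \setminus L$ be contact embeddings which are equivalent in
$\J^1 L$. Then, after decreasing $r$, they are isotopic through contact embeddings with image in
$\J^1 L \setminus (L \setminus D_1)$.
\end{lem}

\begin{proof}
Let $e_u$, $u \in [0,1]$, be an isotopy in $\J^1 L$. Contact vector fields take all possible values at a
given point. So there are compactly supported contact vector fields $Y_1, \dots, Y_m$ which span the tangent
space at each point of the track of $\Lambda$. For $c \in \R^m$, let $\psi_c$ be the composition of their
flows at times $c_1, \dots, c_m$. For small $c$, the map
\[(c,u,x) \mapsto \psi_{u(1-u)c}(e_u(x)), \qquad u \in [0,1], \ x \in \Lambda,\]
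is a submersion where $0 < u < 1$, and it misses $L$ where $u = 0, 1$. By parametric transversality we may
thus assume, without changing $e_0$ and $e_1$, that the track $[0,1] \times \Lambda \to \J^1 L$ is transverse
to $L$. Since $(n+1) + n = \dim \J^1 L$, it meets $L$ in finitely many points.

As $L$ is connected, there is an isotopy $h_u$ of $L$ with $h_0 = \id$ such that $h_1$ moves these points
into $D_1$. The contact isotopy $\J^1 h_u$ preserves $L$. Concatenate the three paths
\[\J^1 h_u \circ e_0, \qquad \J^1 h_1 \circ e_u, \qquad \J^1 h_{1-u} \circ e_1.\]
Along the resulting isotopy from $e_0$ to $e_1$, the image of $\Lambda$ avoids the compact set
$L \setminus D_1$. So does the image of $B^\Lambda_r$ for small $r$.
\end{proof}

\begin{prop}\label{transfer}
Two contact embeddings $e_0, e_1 : B^\Lambda_r \to \J^1 L \setminus L$ are equivalent in $\J^1 L$ if and
only if $F e_0$ and $F e_1$ are equivalent in $\J^1 L'$.
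\end{prop}

\begin{proof}
Suppose that $e_0 \sim e_1$, and take the isotopy $e_u$ of lemma \ref{position}. Its track is a compact
subset of $\J^1 L \setminus (L \setminus D_1)$, which is the increasing union of the open sets $O_\epsilon$
as $\epsilon \to 0$. For small $\epsilon$, the track lies in $O_\epsilon$ and the images of $e_0$ and $e_1$
lie in $\{\rho > \epsilon\}$. Then $F_\epsilon e_u$ is an isotopy from $F e_0$ to $F e_1$. For the converse,
apply the same argument to $\Phi^{-1}$, which induces $F^{-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $T_c$ and $T'_c$ be the translations $z \mapsto z + c$ of $\J^1 L$ and $\J^1 L'$. The embeddings
$T_{r+1}|_{B_r}$, $r > 0$, avoid $L$, and they are all equivalent to the inclusion in $\J^1 L$. By
proposition \ref{transfer}, the embeddings $F\, T_{r+1}|_{B_r}$ all represent one class
$\mathbf f \in \mathcal E(L,\J^1 L')$. Likewise the embeddings $F^{-1} T'_{R+1}|_{B'_R}$ represent one class
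$\mathbf g \in \mathcal E(L',\J^1 L)$.

Let $f = F\, T_2|_{B_1}$ and choose $R$ with $f(B_1) \subset B'_R$. Then $\mathbf g \mathbf f$ is represented
by $F^{-1} T'_{R+1} f$. The embeddings $T'_{R+1} f$ and $f$ both avoid $L'$, and they are isotopic in
$\J^1 L'$ through the embeddings $T'_c f$. So proposition \ref{transfer} gives
\[F^{-1} T'_{R+1} f \sim F^{-1} f = T_2|_{B_1}\]
in $\J^1 L$, that is, $\mathbf g \mathbf f = 1$. Exchanging the roles of $L$ and $L'$ gives
$\mathbf f \mathbf g = 1$, and proposition \ref{mazur} concludes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{infinite}]
Proposition \ref{examples} provides infinitely many manifolds $h$-cobordant to $L_0$, no two of which are
simple homotopy equivalent. By theorems \ref{hcob} and \ref{main}, their $1$-jet spaces are all contactomorphic.
A symplectomorphism between two of their cotangent bundles would send the zero section to a Lagrangian
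submanifold whose inclusion is a homotopy equivalence. Translating it by a closed $1$-form on the base makes
it exact, and this contradicts theorem \ref{simple}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The contact manifold $\J^1 L_0$ therefore has infinitely many contact forms whose Reeb flows are free
and proper, with pairwise non-symplectomorphic orbit spaces.
\item The proof begins by pushing the zero section off itself with $T_c$. No Hamiltonian isotopy of $\T^*L$
can do this, which is why the argument does not apply to cotangent bundles.
\item There is no dimension assumption in theorem \ref{main}. It applies for example to homeomorphic simply
connected closed $4$-manifolds. Indeed $H^3(L \times \R;\Z/2) = 0$ in that case, so the $5$-manifold
$L \times \R$ has a unique smooth structure (\cite{KS77}).
\end{enumerate}
\end{rem}

\subsection{What the contactization remembers}

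Let $(V,\alpha)$ be a contact manifold, with symplectization $(V \times \R_{>0}, r\alpha)$. A contactomorphism
$\psi$ with $\psi^*\alpha = f\alpha$ lifts to the map $\hat\psi(x,r) = (\psi(x), r/f(x))$, which preserves
$r\alpha$. Given a relatively compact open set $U \subset V$, we say that $\psi$ \emph{contracts} $U$ if
$\psi(\overline U) \subset U$ and $f \leq 1/2$ on $\overline U$.

In this case, let $U_\psi = \bigcup_{j \geq 0} \psi^{-j}(U)$ be the basin of $U$. Some iterate of $\hat\psi$
takes any given compact subset of $U_\psi \times \R_{>0}$ into $U \times \R_{>0}$, where $r$ at least doubles
at each further step. So $\hat\psi$ generates a free and proper action of $\Z$, and
\[Q_\psi = (U_\psi \times \R_{>0}) / \hat\psi\]
is an exact symplectic manifold with complete Liouville field $r\partial_r$. The covering defines a class in
$H^1(Q_\psi;\Z)$. This is the completion of Huang's partial mapping torus (\cite{Hua20}). We need his
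construction in families, so we give the details.

\begin{lem}\label{torus}
Let $\psi_u$, $u \in [0,1]$, be a smooth path of contactomorphisms of $V$, all contracting $U$. Then there is
an exact symplectomorphism $Q_{\psi_0} \to Q_{\psi_1}$ which matches the classes of the two coverings.
\end{lem}

\begin{proof}
The properness argument above is uniform in $u$. So the $Q_{\psi_u}$ are the fibres of a submersion
$\mathcal Q \to [0,1]$, and their coverings form a covering of $\mathcal Q$. Choose a smooth function
$\chi : V \to [0,1]$, compactly supported in $U$ and equal to $1$ on every $\psi_u(\overline U)$. Choose also a
smooth function $\kappa : \R_{>0} \to [0,\infty)$ which vanishes on $[1,\infty)$, has negative derivative on
$(0,1)$, and tends to $\infty$ at $0$. Define $k : \mathcal Q \to [0,\infty]$ by
\[k(u,[x,r]) = \sum_{j \in \Z} \chi(x_j)\kappa(r_j), \qquad (x_j,r_j) = \hat\psi_u^{\,j}(x,r).\]

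The terms with $j \gg 0$ vanish, locally uniformly. If some $x_j$ lies outside $\overline U$, which is an open
condition, then so do all the earlier ones. The sum is then locally finite and $k$ is smooth near that point.
Otherwise every $x_j$ lies in $\psi_u(\overline U)$ and $r_j \to 0$ as $j \to -\infty$, so $k = \infty$. Since
$k$ is lower semicontinuous, it is continuous at these points too.

Let $\mathcal W = \{k \geq 1\}$, a closed subset of $\mathcal Q$. Each point of $\mathcal W$ has a representative
with $x \in \supp\chi$ and $r < 1$. Its forward iterates remain over $\supp\chi$. The first of them with
$r \geq 1$ has $r \leq C$, where $C$ is the maximum over $[0,1] \times \overline U$ of the inverse conformal
factors. So $\mathcal W$ lies in the image of $[0,1] \times \supp\chi \times [1,C]$ and is compact.

Wherever $0 < k < \infty$, we have
\[r\partial_r k = \sum_j \chi(x_j)\, r_j\, \kappa'(r_j) < 0.\]
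Hence the fibres $W_u$ of $\mathcal W$ are Liouville domains, and by Ehresmann's theorem they form a smooth path.
Every backward Liouville trajectory enters $W_u$: take a representative with $\chi(x) = 1$ and let $r \to 0$.
So $Q_{\psi_u}$ is the completion of $W_u$, and theorem \ref{moser} applies. The classes of the coverings
correspond because both are restrictions of one class on $\mathcal W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{converse}]
Identify $\C X$ and $\C Y$ with a single contact manifold $V$. It carries two contact forms $\alpha$ and
$\alpha' = e^h\alpha$, two flows of dilations $\delta_s$ and $\delta'_s$, and corresponding absorbing sets $A$
and $A'$. Forward orbits of compact sets under either flow are relatively compact. Choose a relatively compact
open set $U$ containing $\delta_s(A \cup A')$ for all $s \geq 0$. Then choose a compact set $K$ containing
$\delta'_{s'}(\overline U)$ for all $s' \geq 0$.

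We claim that, for large $N$, the map $\delta_s \delta'_{s'}$ contracts $U$ whenever $s, s' \geq 0$ and
$\max(s,s') = N$. Take $N$ so large that $\delta_N(K) \subset A$ and $\delta'_N(\overline U) \subset A'$. If
$s = N$, the image of $\overline U$ lies in $A \subset U$. If $s' = N$, it lies in $\delta_s(A') \subset U$.
Moreover
\[(\delta_s \delta'_{s'})^*\alpha = \exp(-s - s' + h - h \circ \delta'_{s'})\, \alpha,\]
and $h - h \circ \delta'_{s'} \leq 2\max_K |h|$ on $\overline U$. The claim follows after increasing $N$.

Thus $\delta_N$ and $\delta'_N$ are joined, through $\delta_N\delta'_N$, by a path of contactomorphisms which
contract $U$. By lemma \ref{torus}, $Q_{\delta_N}$ and $Q_{\delta'_N}$ are exact symplectomorphic. It remains to
identify them. The basin of $U$ under $\delta_N$ is all of $V$, since $A \subset U$. Consider the diffeomorphism
\[X \times \R \times \R_{>0} \to X \times \T^*\R, \qquad
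(x,z,r) \mapsto (x',\theta,w) = \Big(Z^{\log r}(x), \frac{\log r}{N}, -Nrz\Big).\]
It pulls $\lambda + w\,\d\theta$ back to $r\lambda - z\,\d r = r\alpha - \d(rz)$, and it conjugates $\hat\delta_N$
to $\theta \mapsto \theta + 1$. The function $rz$ is invariant under $\hat\delta_N$. So we get an exact
symplectomorphism $Q_{\delta_N} \to X \times \T^*S^1$ which takes the class of the covering to $[\d\theta]$.
The symplectization does not depend on the contact form, so the same computation with $\alpha'$ identifies
$Q_{\delta'_N}$ with $Y \times \T^*S^1$.
\end{proof}

We end with two consequences for $1$-jet spaces. The first shows that $h$-cobordism cannot be replaced by
homeomorphism in high dimensions.

\begin{cor}\label{spheres}
Let $\Sigma$ be a homotopy $10$-sphere of order $3$ in the Kervaire--Milnor group $\Theta_{10} \simeq \Z/6$.
Then $\J^1\Sigma$ is not contactomorphic to $\J^1 S^{10}$.
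\end{cor}

\begin{proof}
Otherwise, theorem \ref{converse} embeds $\Sigma \times S^1$ as an exact Lagrangian submanifold of
$\T^*(S^{10} \times S^1)$. By theorem \ref{normal}, the normal invariant of its projection is $2$-torsion, and so
is its pull-back to $S^{10} \times \R$. This pull-back is the normal invariant of the lifted map
$\Sigma \times \R \to S^{10} \times \R$, which is properly homotopic to the product of a homotopy equivalence
$\Sigma \to S^{10}$ with $\pm\id$. Up to sign, it is therefore the image of $\Sigma$ under
$\Theta_{10} \to \pi_{10}(G/O)$. That homomorphism has kernel $bP_{11} = 0$ (\cite{KM63}), so the image has order
$3$, a contradiction.
\end{proof}

\begin{cor}\label{conditional}
Assume that, for every closed exact Lagrangian submanifold of $\T^*(L' \times S^1)$, the projection to the base is
homotopic to a diffeomorphism. Then $\J^1 L$ is contactomorphic to $\J^1 L'$ if and only if $L \times \R$ is
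diffeomorphic to $L' \times \R$.
\end{cor}

\begin{proof}
One direction is theorem \ref{main}. For the other, theorem \ref{converse} and the assumption give a diffeomorphism
$L \times S^1 \to L' \times S^1$ preserving $[\d\theta]$. It lifts to the infinite cyclic covers.
\end{proof}

\begin{rem}
The assumption is a weak form of the nearby Lagrangian conjecture. The preprint \cite{OAI26} gives a counterexample
to the original form, which predicts a Hamiltonian isotopy to the zero section. The Lagrangian submanifold
constructed there is diffeomorphic to the base.
\end{rem}

\section{Questions}

We leave the following points unsettled.
\begin{enumerate}
\item Is the converse of theorem \ref{converse} true? This would reduce the classification of contactizations to a
symplectic problem. Theorem \ref{main} proves it when $X$ and $Y$ are cotangent bundles and the symplectomorphism
is induced by a diffeomorphism of the bases.
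\item Does cancellation fail for simply connected Liouville manifolds, or in dimension $\leq 8$? Our examples are
told apart by Whitehead torsion, and come from $h$-cobordisms of dimension $\geq 6$.
\item Do $h$-cobordant manifolds have contactomorphic prequantizations $\T^*L \times S^1$? The dilations do not
descend to these quotients, so proposition \ref{mazur} has no obvious analogue.
\end{enumerate}

\end{document}
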